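\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cBbar}{\overline{\mathcal{B}}}

\title[A direct proof of the positivity of high-degree Schur classes]
{A direct proof of the positivity of high-degree Schur classes of an ample vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an ample vector bundle on an $n$-dimensional projective manifold. Xiao proved that every non-zero Schur class of $E$ of bidegree $(n-1,n-1)$ contains a strictly positive smooth form. We give a short proof from three textbook results: the Fulton--Lazarsfeld inequalities, Fujita approximation and Siu's volume inequality. It uses neither the Hodge index theorem for Schur classes nor divisorial Zariski decompositions, and it quotes no duality theorem for positive cones. The forms come from smoothing explicit currents with finitely many singular points.
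\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Positive vector bundles}
Throughout, $X$ is a smooth complex projective variety of dimension $n$, and $E$ is a holomorphic vector bundle of rank $r$ on $X$. One calls $E$ ample when $\cO_E(1)$ is ample on the bundle $\pi\colon\PP(E)\to X$ of one-dimensional quotients. A bundle with a Griffiths-positive Hermitian metric is ample. Griffiths \cite{Gri} asked about the converse, to which counterexamples have recently been announced; see for instance \cite{DX}.

\subsection{Numerical and pointwise positivity}
A partition $\lambda$ determines a Schur polynomial
\[
s_\lambda(c_1,\dots,c_r)=\det[c_{\lambda_j-j+l}]_{j,l},
\]
where $c_0=1$ and $c_i=0$ for $i\notin[0,r]$. Evaluating it on the Chern classes gives the Schur class $s_\lambda(E)$, of bidegree $(|\lambda|,|\lambda|)$. Extending the work of Bloch--Gieseker \cite{BG}, Fulton--Lazarsfeld \cite{FL} showed that if $E$ is ample and $s_\lambda\neq0$, then $s_\lambda(E)$ has positive degree on every subvariety of dimension $|\lambda|$.

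Griffiths also predicted that the Schur forms of a Griffiths-positive metric are pointwise positive; a counterexample is announced in \cite{Du}. Xiao \cite{Xiao} proposed an intermediate statement, namely that the class $s_\lambda(E)$ contains \emph{some} positive form, and proved it in bidegree $(n-1,n-1)$.

\subsection{The main result}
The purpose of this note is to give a simpler proof of Xiao's theorem and of its corollary.

\begin{thrmx}[Xiao]\label{main}
Suppose that $E$ is ample, that $|\lambda|=n-1$, and that the polynomial $s_\lambda(c_1,\dots,c_r)$ is not zero. Then $s_\lambda(E)$ contains a smooth strictly positive $(n-1,n-1)$ form.
\end{thrmx}

\begin{corx}[Xiao]\label{cor}
Suppose that $E$ is ample, that $|\lambda|=k\leq n-1$, and that $s_\lambda\neq0$. For any very ample divisors $H_1,\dots,H_{n-1-k}$, the class $s_\lambda(E)\cdot H_1\cdots H_{n-1-k}$ contains a smooth strictly positive $(n-1,n-1)$ form.
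\end{corx}

The proof in \cite{Xiao} starts from the duality between pseudo-effective $(1,1)$ classes and classes of positive $(n-1,n-1)$ forms \cite{BDPP,Toma,FX,WN}. It then tests $s_\lambda(E)$ against a pseudo-effective class by means of the divisorial Zariski decomposition, Siu's decomposition, the K\"ahler inequalities of \cite{DPS}, and the Hodge index theorem of Ross--Toma \cite{RT1}. For Chern classes Xiao also gives an induction on the dimension that avoids the last of these, and notes that extending it would require the numerical positivity of derived Schur classes. That positivity was later established by Ross--Toma \cite[\S5]{RT2}. The inductive route still relies on the duality, on the Zariski decomposition and on \cite{DPS}.

Our proof has two parts. First, as in \cite{BG,Xiao}, we subtract from $E$ a small multiple of an ample class $h$, but we look at the \emph{last} term of the resulting expansion instead of the linear one. This term is a positive multiple of $h^{n-1}$ and supplies all the strict positivity. The other terms are non-negative on divisors, by the argument of \cite[\S5]{RT2}. A reader who grants the duality, as \cite{Xiao} does, needs only this one paragraph.

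Second, we prove directly that a curve class which is non-negative on divisors is a limit of classes of strictly positive forms. This statement is known from the works on duality cited above. There the forms are obtained from the Hahn--Banach theorem and from the theorem of Alessandrini--Bassanelli \cite{AB} on pulling back positive $dd^c$-closed currents. We replace both by an explicit construction, Lemma \ref{current}, which we have not seen elsewhere. It is combined with a standard gluing in the spirit of Richberg \cite{Ric}, and with a volume estimate taken from the proofs of \cite{BDPP,BFJ}, which we reprove.

Xiao also treats $\R$-twisted bundles. Our proof covers all twists by real divisor classes. For a twist by a transcendental class the first part still works, and still removes the Hodge index theorem of \cite{RT1} and the Zariski decomposition. In that case only, we quote Witt Nystr\"om's duality theorem \cite{WN} and the inequalities of \cite{DPS}, as Xiao does.

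Section \ref{prel} fixes notation and states the standard facts we use. Section \ref{proof} contains the proofs.

\section{Preliminaries}\label{prel}

The results are trivial for $n=1$, so let $n\geq2$. Fix the class $h$ of a very ample divisor and a K\"ahler form $\omega\in h$. Let
\[
N^1=N^1(X)\subset H^{1,1}(X,\R),\qquad N_1\subset H^{n-1,n-1}(X,\R)
\]
be the real spans of the rational classes. By the Lefschetz theorems, $N^1$ is spanned by divisors and $N_1=h^{n-2}\cdot N^1$. By the classical Hodge index theorem, the intersection pairing between $N^1$ and $N_1$ is therefore perfect.

\subsection{\texorpdfstring{$\R$}{R}-twisted vector bundles}
For a vector bundle $E_0$ and a class $\delta\in H^{1,1}(X,\R)$, the $\R$-twisted bundle $E_0\langle\delta\rangle$ is the formal object whose Chern roots are those of $E_0$ increased by $\delta$; see \cite[\S6.2, \S8.1]{Laz}. It is ample (resp.\ nef) if $c_1(\cO_{E_0}(1))+\pi^*\delta$ is K\"ahler (resp.\ nef). Ampleness is an open condition on $\delta$. We call the twist \emph{algebraic} if $\delta\in N^1$. Ordinary bundles are the case $\delta=0$.

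\subsection{Schur polynomials and Schur classes}
Written in the Chern roots $x_1,\dots,x_r$, the polynomial $s_\lambda$ is the classical Schur function of the conjugate partition, so its coefficients are non-negative. Following \cite{RT1}, define the derived polynomials $s_\lambda^{(i)}$ by
\[
s_\lambda(x_1+t,\dots,x_r+t)=\sum_{i=0}^{|\lambda|}s_\lambda^{(i)}(x_1,\dots,x_r)\,t^i .
\]
The last one, $d_\lambda:=s_\lambda^{(|\lambda|)}$, is the value of $s_\lambda$ at $x_1=\dots=x_r=1$. Hence $d_\lambda>0$ whenever $s_\lambda\neq0$.

We use the weak form of the Fulton--Lazarsfeld theorem \cite[Theorem I]{FL}: if $G$ is an ample bundle with algebraic twist on an irreducible projective variety $W$ of dimension $|\lambda|$, then
\begin{equation}\label{FL}
\int_W s_\lambda(G)\geq0 .
\end{equation}
The twisted case follows from the untwisted one, since a rational twist becomes integral on a finite cover \cite[Theorem 4.1.10]{Laz} and a real twist is a limit of rational ones.

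\subsection{Volumes of divisors}
The volume is a continuous function $\vol\colon N^1\to[0,\infty)$. It is invariant under birational pull-back and does not decrease when an effective class is added. A class of positive volume is called big, and is the class of an effective $\R$-divisor \cite[\S2.2]{Laz}. We need two further facts.

\emph{Fujita approximation} \cite[Theorem 11.4.4]{Laz}. If $B\in N^1$ is big, then $\vol(B)=\sup A^n$. The supremum is over birational morphisms $\mu\colon Y\to X$ with $Y$ smooth and projective, and over nef classes $A\in N^1(Y)$ such that $\mu^*B-A$ is effective.

\emph{Siu's inequality} \cite[Example 2.2.33]{Laz}. For nef real divisor classes $P,Q$ on a projective variety of dimension $n$,
\begin{equation}\label{Siu}
\vol(P-Q)\geq P^n-nP^{n-1}\cdot Q .
\end{equation}

\subsection{Positivity of smooth forms}
In local coordinates a real $(n-1,n-1)$ form is given by a Hermitian matrix. The form is positive (resp.\ strictly positive) if this matrix is positive semidefinite (resp.\ definite) at each point. For positive currents see \cite[Chapter III]{Dem}. Let
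\[
\cB\subset H^{n-1,n-1}(X,\R)
\]
be the set of classes of smooth closed strictly positive forms. It is an open convex cone containing all products of $n-1$ K\"ahler classes. In particular,
\begin{equation}\label{open}
\cBbar+\cB\subset\cB .
\end{equation}

We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and write $M(y_1,\dots,y_p)$ for the regularized maximum \cite[Lemma I.5.18]{Dem}. It is smooth, $M(y_1)=y_1$, and an argument may be omitted when another one exceeds it by at least $1$. Thus some of the arguments may equal $-\infty$. If $a$ is a K\"ahler form and $a+dd^cu_j\geq0$ for all $j$, then $a+dd^cM(u_1,\dots,u_p)\geq0$.

\section{Proof of the main result}\label{proof}

We prove Theorem \ref{main} in its twisted form.

\begin{thrm}\label{twisted}
If $E$ is an ample $\R$-twisted bundle on $X$, $|\lambda|=n-1$ and $s_\lambda\neq0$, then $s_\lambda(E)\in\cB$.
\end{thrm}

For algebraic twists, and so for Theorem \ref{main}, we need only the following lemma, whose proof comes right after its application.

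\begin{lem}\label{criterion}
If $\alpha\in N_1$ and $\alpha\cdot D\geq0$ for every prime divisor $D\subset X$, then $\alpha\in\cBbar$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{twisted} for algebraic twists]
Choose $t>0$ so that $F=E\langle-th\rangle$ is ample. Then
\begin{equation}\label{expansion}
s_\lambda(E)=d_\lambda t^{n-1}h^{n-1}+\sum_{i=0}^{n-2}t^i\alpha_i,
\qquad \alpha_i:=s_\lambda^{(i)}(F)\cdot h^i .
\end{equation}
The first term lies in $\cB$. By \eqref{open} it suffices to show that $\alpha_i\in\cBbar$ for each $i$. We have $\alpha_i\in N_1$ because the twist is algebraic. If $D$ is a prime divisor, then $h^i\cdot D$ is the class of an effective cycle of dimension $n-1-i$. For each component $V$ of this cycle, $F|_V\boxtimes\cO(1)$ is ample on $V\times\PP^i$. Expanding its Schur class in powers of the hyperplane class of $\PP^i$ and using \eqref{FL}, we get
\begin{equation}\label{product}
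\int_V s_\lambda^{(i)}(F)=\int_{V\times\PP^i}s_\lambda\big(F|_V\boxtimes\cO(1)\big)\geq0 .
\end{equation}
Thus $\alpha_i\cdot D\geq0$, and Lemma \ref{criterion} gives $\alpha_i\in\cBbar$.
\end{proof}

To prove Lemma \ref{criterion} we need a supply of classes in $\cBbar$. The idea is that a complete intersection curve on a birational model of $X$ can be spread out while its finitely many points on the exceptional locus stay fixed.

\begin{lem}\label{current}
Let $\mu\colon Y\to X$ be a birational morphism with $Y$ smooth and projective, and let $A$ be an ample line bundle on $Y$. Then $\mu_*(A^{n-1})$ contains a closed positive current which is smooth outside a finite set.
\end{lem}

\begin{proof}
Let $S\subsetneq X$ be an algebraic subset such that $\mu$ is an isomorphism over $X\setminus S$, and put $Z=\mu^{-1}(S)$. Replacing $A$ by a multiple, we may assume that $A$ is very ample and has sections $\tau_1,\dots,\tau_m$ with common zero set $Z$. Since $\dim Z\leq n-1$, for general sections $\sigma_1,\dots,\sigma_{n-1}$ of $A$ the set
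\[
\Sigma=Z\cap\{\sigma_1=\dots=\sigma_{n-1}=0\}
\]
is finite. Give $A$ a Hermitian metric with curvature form $a>0$, and put
\[
u=\log\sum_j|\sigma_j|^2,\qquad v=\log\sum_j|\tau_j|^2,\qquad w_k=M(u,v,-k).
\]
Where $u$ is finite, $a+dd^cu$ is the pull-back of the Fubini--Study form under the map $[\sigma_1:\dots:\sigma_{n-1}]$ to $\PP^{n-2}$. So on that set
\begin{equation}\label{vanish}
a+dd^cu\geq0,\qquad (a+dd^cu)^{n-1}=0 .
\end{equation}
Likewise $a+dd^cv\geq0$ where $v$ is finite. Hence $w_k$ is smooth on $Y$, and
\[
\Theta_k=(a+dd^cw_k)^{n-1}
\]
is a closed positive form in the class $A^{n-1}$. Its mass $\int_Y\Theta_k\wedge a=A^n$ is independent of $k$. As $k\to\infty$, a subsequence therefore converges weakly to a closed positive current $\Theta$ in the same class.

Near a point of $Y\setminus\Sigma$, one of $u,v$ is bounded below, so $w_k=M(u,v)$ for all large $k$. Thus $\Theta$ is smooth on $Y\setminus\Sigma$. Near a point of $Z\setminus\Sigma$ we have moreover $M(u,v)=u$, so $\Theta$ vanishes there by \eqref{vanish}.

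The current $\mu_*\Theta$ is closed and positive, represents $\mu_*(A^{n-1})$, and is smooth on $X\setminus S$. If $x\in S\setminus\mu(\Sigma)$, then $\mu^{-1}(x)\subset Z\setminus\Sigma$. So $x$ lies outside the compact set $\mu(\supp\Theta)$, and $\mu_*\Theta$ vanishes near $x$. Hence $\mu_*\Theta$ is smooth outside $\mu(\Sigma)$.
\end{proof}

Isolated singularities can be removed by a local convolution.

\begin{lem}\label{smoothing}
If $T$ is a closed positive $(n-1,n-1)$ current on $X$ which is smooth outside a finite set, then its class lies in $\cBbar$.
\end{lem}

\begin{proof}
Write $T=\theta+dd^cU$, where $\theta$ is the harmonic part of $T$ and $U$ is a real $(n-2,n-2)$ current. By the K\"ahler identities we may take for $U$ the real part of a constant multiple of $\bar\partial^*\partial^*\mathcal{G}^2T$, with $\mathcal{G}$ the Green operator of $\omega$. By elliptic regularity, $U$ is then smooth wherever $T$ is.

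Choose disjoint coordinate balls around the singular points. Choose a smooth function $\chi$, compactly supported in their union and equal to $1$ on an open neighbourhood $\Omega$ of these points. In each ball let $*\rho_\eta$ denote coefficientwise convolution with a standard mollifier. For small $\eta>0$ the form
\[
U_\eta=(1-\chi)U+\chi\,(U*\rho_\eta)
\]
is smooth on $X$, and $\Phi_\eta=\theta+dd^cU_\eta$ is cohomologous to $T$. On $\Omega$ we have
\[
\Phi_\eta=T*\rho_\eta+(\theta-\theta*\rho_\eta)\geq\theta-\theta*\rho_\eta ,
\]
and the right side tends uniformly to $0$ as $\eta\to0$. Near the compact set $X\setminus\Omega$ the current $U$ is smooth, so $\Phi_\eta$ tends uniformly to $T\geq0$ on that set. Given $\varepsilon>0$, the form $\Phi_\eta+\varepsilon\omega^{n-1}$ is therefore strictly positive for small $\eta$. Thus $[T]+\varepsilon h^{n-1}\in\cB$ for every $\varepsilon>0$.
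\end{proof}

\begin{proof}[Proof of Lemma \ref{criterion}]
Suppose that $\alpha$ lies outside the closed convex cone $K=\cBbar\cap N_1$. Then some $L\in N^1$ is non-negative on $K$ and negative on $\alpha$. After multiplying $L$ by a large constant, we have $\alpha\cdot(h+L)<0$. We will show that $h+L$ is big, which contradicts the hypothesis on $\alpha$.

Let $\mu\colon Y\to X$ be as in Lemma \ref{current}. Lemmas \ref{current} and \ref{smoothing} show that $\mu_*(A^{n-1})\in K$ for every ample line bundle $A$ on $Y$. By scaling and passing to the limit,
\begin{equation}\label{nonneg}
A^{n-1}\cdot\mu^*L\geq0\qquad\text{for every nef } A\in N^1(Y).
\end{equation}

Put $B_s=h+sL$, and write $L=P-Q$ with $P,Q$ ample. Fix an ample class $H$ such that $H-P$, $H-Q$ and $H-B_s$ are ample for all $s\in[0,1]$. We claim that, with $C=n2^{n-1}H^n$,
\begin{equation}\label{step}
\vol(B_{s+\varepsilon})\geq\vol(B_s)-C\varepsilon^2\qquad\text{for all } s,\varepsilon\in[0,1].
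\end{equation}
This is clear if $B_s$ is not big. Otherwise take $\mu\colon Y\to X$ and a nef class $A$ with $\mu^*B_s-A$ effective, and omit $\mu^*$ from the notation. The classes $A,P,Q$ are nef, and each of $H-A$, $H-P$, $H-Q$ is the sum of a nef class and an effective class. Replacing one factor at a time by $H$, we see that every monomial of degree $n$ in $A,P,Q$ lies in $[0,H^n]$. Hence \eqref{Siu} and \eqref{nonneg} give
\begin{align*}
\vol(B_{s+\varepsilon})&\geq\vol(A+\varepsilon P-\varepsilon Q)\\
&\geq(A+\varepsilon P)^n-n\varepsilon\,(A+\varepsilon P)^{n-1}\cdot Q\\
&\geq A^n+n\varepsilon\,A^{n-1}\cdot(P-Q)-C\varepsilon^2\\
&\geq A^n-C\varepsilon^2 .
\end{align*}
Taking the supremum over $(\mu,A)$ proves \eqref{step}, by Fujita approximation.

Now add up \eqref{step} for $\varepsilon=1/m$ and $s=0,1/m,\dots,(m-1)/m$. This yields $\vol(h+L)\geq h^n-C/m$, which is positive for large $m$. So $h+L$ is big.
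\end{proof}

The proof of Theorem \ref{main} is now complete. The corollary follows from the same expansion.

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\gamma=H_1\cdots H_{n-1-k}$ and take $F=E\langle-th\rangle$ as before. Then
\[
s_\lambda(E)\cdot\gamma=d_\lambda t^k\,h^k\cdot\gamma+\sum_{i=0}^{k-1}t^i\,s_\lambda^{(i)}(F)\cdot h^i\cdot\gamma .
\]
The first term lies in $\cB$. For a prime divisor $D$, the class $h^i\cdot\gamma\cdot D$ is that of an effective cycle of dimension $k-i=|\lambda|-i$, so \eqref{product} holds for each of its components. By Lemma \ref{criterion} the remaining terms lie in $\cBbar$, and \eqref{open} concludes.
\end{proof}

It remains to treat twists outside $N^1$; nothing above depends on this case. The classes $\alpha_i$ may now lie outside $N_1$, and we quote the transcendental counterparts of the tools used so far.
\begin{enumerate}
\item[(a)] A class in $H^{n-1,n-1}(X,\R)$ which is non-negative on all pseudo-effective $(1,1)$ classes lies in $\cBbar$ \cite[Theorem A and Corollary A]{WN}.
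\item[(b)] Every pseudo-effective $(1,1)$ class is a limit of classes $\mu_*\kappa+[D]$, where $\mu\colon Y\to X$ is as in Lemma \ref{current}, $\kappa$ is a K\"ahler class on $Y$, and $D$ is an effective $\R$-divisor \cite{Dem92}; see also \cite[\S3]{BDPP}.
\item[(c)] If $G$ is a nef $\R$-twisted bundle and $\kappa$ is a nef $(1,1)$ class on a projective manifold $W$ of dimension $|\lambda|+j$, then $\int_Ws_\lambda(G)\cdot\kappa^j\geq0$. This is the twisted form of \cite[Theorem 2.5]{DPS}. It is \cite[Corollary 8.2]{RT2} for top Chern classes, and passes to Schur classes by the push-forward formula \cite[Proposition 5.2]{RT1}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{twisted} for arbitrary twists]
The identity \eqref{expansion} still holds. By \eqref{open}, (a) and (b), it suffices to check that $\alpha_i\cdot D\geq0$ and $\alpha_i\cdot\mu_*\kappa\geq0$. The first inequality follows from \eqref{product}, where we resolve the singularities of $V$ and use (c) with $j=0$. For the second, represent $\mu^*h^i$ by a smooth complete intersection $V\subset Y$ of dimension $n-i$, using Bertini's theorem. Then (c) with $j=1$ gives
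\[
\alpha_i\cdot\mu_*\kappa=\int_Vs_\lambda^{(i)}(\mu^*F)\cdot\kappa
=\int_{V\times\PP^i}s_\lambda\big(\mu^*F|_V\boxtimes\cO(1)\big)\cdot\kappa\geq0 .\qedhere
\]
\end{proof}

\end{document}
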